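\documentclass[a4paper,12pt,titlepage]{book}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{ex}{Text}
\newtheorem*{sol}{Solution}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\pol}{\boldsymbol{\varepsilon}}
\newcommand{\SI}{\sideset{}{'}\sum}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{\bfseries TWO PHOTONS INTO MANY SCALARS\\[2mm]
\large Tree amplitudes and cross sections at large multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Preface}
\addcontentsline{toc}{chapter}{Preface}
These notes consist of eight linked exercises on the interaction
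$\lambda\phi F_{\alpha\beta}F^{\alpha\beta}$ and its generalizations. Disca,
Demaria and Formaggio \cite{DDF} treat its tree amplitudes with two photons and
one or two scalars. Our goal is to allow any number $n$ of scalars and to find
the behaviour at large $n$, at any distance from threshold.

The main result (Exercise \ref{main}) is that the sum of all tree diagrams
becomes \emph{independent of the final momenta}, provided that no scalar takes a
finite fraction of the energy. Let $\delta=\max_i 2E_i/\sqrt s$ in the centre of
mass frame. For the theory of \cite{DDF} we prove
\[
\M(\gamma\gamma\to n\phi)=\frac{(n-1)!\,(4\lambda)^n s}{\pi}
\Big[\pol_1\cdot\pol_2+O(\delta^\eta)\Big]\qquad(\delta\to0)
\]
with an absolute constant $\eta>0$, uniformly in $n$, in the mass and in the
momenta. This gives the large-$n$ cross section, prefactor included, at every
energy. For massless scalars it also gives
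\[
\sum_{n\geq2}\sigma_{\rm tree}(\gamma\gamma\to n\phi)\sim
\frac{8\lambda^2}{\pi}\,e^{\lambda^2s/\pi^2}\qquad(s\to\infty)
\]
The proof applies to all analytic couplings $Z(\phi)F^2$ and
$\vartheta(\phi)F\tilde F$, and also to two incoming Goldstone bosons.

The closest earlier results are of two kinds. In self-interacting scalar
theories, tree amplitudes are known for all $n$ at threshold \cite{Brown,BZ},
and at large $n$ near threshold \cite{LRST}. For the cross sections there are
lower bounds \cite{Voloshin} and a semiclassical method for the exponent
\cite{Son}. In effective theories, Falkowski and Rattazzi \cite{FR} obtained an
exponentially growing cross section by summing contact amplitudes. Cohen, Craig,
Lu and Sutherland \cite{CCLS} tied the growth with $n$ to the nearest
singularity in field space, leaving the factorizable terms and the higher powers
of the curvature unevaluated. Delgado et al.\ \cite{Delgado} gave the complete
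amplitudes for two Goldstone bosons and $n\leq4$ massless scalars. We know of no
earlier determination of the large-$n$ limit of the complete amplitude at
general momenta. In particular, the terms left open in \cite{CCLS} turn out to
be of leading order, and we sum them in this limit (Exercise \ref{goldstone}).

Several tools are borrowed: the generation of trees from a classical solution
\cite{BG,RS}, its use at threshold \cite{Brown,BZ}, and the Riemann--Silberstein
vectors $\E\pm i\B$. Our expansion is a four-dimensional relative of Bremmer's
series of multiple reflections \cite{Bremmer}. In one dimension, Berry
\cite{Berry} found that all terms of such a series contribute at the same order
and summed them; Exercise \ref{threshold} is a discrete counterpart of his
calculation. The new step is the control of general momenta in Exercises
\ref{average} and \ref{main}.

Everything is at tree level, and $\phi$ has no self-interaction, so nothing is
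claimed about $\phi^4$ theory. For $\lambda^2s\gg1$ the sum above measures the
failure of perturbation theory and is not a physical prediction. The exponent
$\eta$ is not optimized.

\chapter{Tree Amplitudes at Any Multiplicity}

\section{Scalar-photon interaction: $\gamma\gamma\to n\phi$}\label{exact}
\begin{ex}
Let $Z$ and $\vartheta$ be real power series with $Z(0)=1$, $\vartheta(0)=0$,
and let
\begin{equation}\label{L}
\mathcal L=\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac12m^2\phi^2
+\frac12Z(\phi)(\E^2-\B^2)+\vartheta(\phi)\,\E\cdot\B
\end{equation}
The theory of \cite{DDF} is $Z=1-4\lambda\phi$, $\vartheta=0$. Express the tree
amplitude $\M_n$ of $\gamma\gamma\to n\phi$ through the coefficients of
\begin{equation}\label{beta}
\beta(\phi):=-\frac{Z'+i\vartheta'}{2Z}\,e^{-2i\chi}
=\sum_{j\geq1}\beta_j\phi^{j-1},\qquad
\chi(\phi):=\int_0^\phi\frac{\vartheta'}{2Z}
\end{equation}
\end{ex}
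\begin{sol}
We start with the kinematics. The amplitude is homogeneous of degree two in the
momenta, so we set $s=1$ and restore a factor $s$ at the end. The photons have
\begin{equation}
k_{1,2}=\tfrac12(1,0,0,\pm1),\qquad \pol_j=(\cos\psi_j,\sin\psi_j,0)
\end{equation}
For the scalars we define $x_i=p_i^0+p_i^3$, $y_i=p_i^0-p_i^3$ and
$c_i=p_i^1+ip_i^2$. A subset $I$ of $[n]=\{1,\dots,n\}$, used as a subscript on
these quantities, stands for a sum over its elements. Then
\begin{equation}\label{kin}
x_{[n]}=y_{[n]}=1,\qquad c_{[n]}=0,\qquad |c_I|^2\leq x_Iy_I,\qquad
\delta=\max_i(x_i+y_i)\geq\frac2n
\end{equation}
We always assume $x_i,y_i>0$, which only excludes massless scalars with zero
transverse momentum. After emitting a proper nonempty subset $S$ of the scalars,
the first photon has momentum $q_S=k_1-p_S$, with
\begin{equation}
q_S^2=-ab-|c_S|^2<0,\qquad a:=1-x_S,\qquad b:=y_S
\end{equation}

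Every vertex contains exactly two photons. A tree diagram is therefore a single
photon line with the external scalars attached to it, since an internal scalar
line would close a loop. These diagrams are generated by solving the field
equations of $A_\mu$ iteratively in the background
\begin{equation}
\phi=\sum_iz_ie^{ip_i\cdot x},\qquad z_i^2=0
\end{equation}
starting from the wave $\pol_1e^{-ik_1\cdot x}$. The source at each order is the
divergence of an antisymmetric tensor, so it is conserved and gauge fixing plays
no role.

Write $z_S=\prod_{i\in S}z_i$. We keep in $A_\mu$ the terms
$z_Se^{-iq_S\cdot x}$ with $S\neq[n]$. The field equations then fail only at
order $z_{[n]}$, by the sum $J^\mu$ of the amputated diagrams:
\begin{equation}\label{maxwell}
\begin{split}
\partial_t(Z\E)-\nabla\times(Z\B)+\dot\vartheta\,\B+\nabla\vartheta\times\E&=\J\\
\nabla\cdot(Z\E)+\nabla\vartheta\cdot\B&=-J^0
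\end{split}
\end{equation}
Dropping the factor $z_{[n]}e^{ik_2\cdot x}$, we have $\M_n=\J\cdot\pol_2$. The
recursion for $A_\mu$ has real coefficients in momentum space. Hence the
coefficients of $A_\mu$ and $J^\mu$ are real, and those of $\E$ and $\B$ are
imaginary.

We now pass to $2\times2$ matrices. Let $F_\pm=\sg\cdot(\E\pm i\B)$ and
$D=\partial_t+\sg\cdot\nabla$. For a scalar function $f$, the identity
\eqref{pauli} gives
\begin{equation}
\begin{gathered}
(Df)F_+=\mathcal E_f+i\mathcal B_f,\qquad F_-(Df)=\mathcal E_f-i\mathcal B_f\\
\mathcal E_f:=\sg\cdot(\dot f\E-\nabla f\times\B)+\nabla f\cdot\E\\
\mathcal B_f:=\sg\cdot(\dot f\B+\nabla f\times\E)+\nabla f\cdot\B
\end{gathered}
\end{equation}
Together with the Bianchi identities, \eqref{maxwell} reads
$Z\,DF_++\mathcal E_Z+\mathcal B_\vartheta=\sg\cdot\J-J^0$, that is
\begin{equation}
Z\,DF_++\tfrac12\big[D(Z-i\vartheta)\big]F_+
+\tfrac12F_-\,D(Z+i\vartheta)=\sg\cdot\J-J^0
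\end{equation}
The second term is removed by defining $G_\pm=\sqrt Z\,e^{\mp i\chi}F_\pm$:
\begin{equation}\label{first}
DG_+=\beta(\phi)\,G_-\,D\phi+\sg\cdot\J-J^0
\end{equation}
By the reality property above, the coefficients of $z_Se^{-iq_S\cdot x}$ in
$G_+$ and $G_-$ have the form
\begin{equation}
i\begin{pmatrix}L_S&T_S\\R_S&-L_S\end{pmatrix},\qquad
i\begin{pmatrix}L_S^*&R_S^*\\T_S^*&-L_S^*\end{pmatrix}
\end{equation}
with $T_\emptyset=e^{-i\psi_1}$ and $L_\emptyset=R_\emptyset=0$. The action of
$D$ on this mode, and the coefficient of $z_Ie^{ip_I\cdot x}$ in
$\beta(\phi)D\phi$, are respectively
\begin{equation}
-i\begin{pmatrix}-b&c_S^*\\c_S&a\end{pmatrix},\qquad
i\,(|I|-1)!\,\beta_{|I|}\begin{pmatrix}y_I&-c_I^*\\-c_I&x_I\end{pmatrix}
\end{equation}
Let $\sum'$ denote the sum over nonempty $I\subseteq S$ with weight
$(|I|-1)!\,\beta_{|I|}$, and let $T',L',R'$ be the complex conjugates of
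$T_{S\setminus I},L_{S\setminus I},R_{S\setminus I}$. For $S\neq[n]$ the four
entries of \eqref{first} are
\begin{equation}\label{four}
\begin{split}
bL_S-c_S^*R_S&=\SI(y_IL'-c_IR')\\
bT_S+c_S^*L_S&=\SI(x_IR'-c_I^*L')\\
c_SL_S+aR_S&=-\SI(y_IT'+c_IL')\\
c_ST_S-aL_S&=\SI(c_I^*T'+x_IL')
\end{split}
\end{equation}
For $S=[n]$ we have $a=c_S=0$, and the lower left entry gives
\begin{equation}\label{top}
J^1+iJ^2=\SI(y_IT'+c_IL')
\end{equation}

To obtain bounded coefficients we rescale the unknowns. Define
\begin{equation}
V_S=\Big(T_S,\ \sqrt{\tfrac ab}\,L_S,\ \tfrac ab\,R_S\Big),\qquad
V_\emptyset=(e^{-i\psi_1},0,0)
\end{equation}
\begin{equation}
u=\frac{x_I}{a+x_I},\qquad v=\frac{y_I}{b},\qquad
\zeta=\frac{c_I}{\sqrt{(a+x_I)b}},\qquad\kappa=\frac{c_S}{\sqrt{ab}}
\end{equation}
Note that $0<u,v\leq1$ and $|\zeta|^2\leq uv$. With $V=V_S$ and
$W=V_{S\setminus I}^*$, the system \eqref{four} becomes
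\begin{equation}\label{scaled}
\begin{aligned}
V_2-\kappa^*V_3&=\SI f_1,&
f_1&=\sqrt{(1-u)(1-v)}\,\big[vW_2-\zeta\sqrt{1-v}\,W_3\big]\\
V_1+\kappa^*V_2&=\SI f_2,& f_2&=u(1-v)W_3-\zeta^*\sqrt{1-v}\,W_2\\
\kappa V_2+V_3&=-\SI f_3,& f_3&=vW_1+\zeta\sqrt{1-v}\,W_2\\
\kappa V_1-V_2&=\SI f_4,& f_4&=\big[\zeta^*W_1+u\sqrt{1-v}\,W_2\big]/\sqrt{1-u}
\end{aligned}
\end{equation}
These are four equations for three unknowns, and all four hold by construction.
We may therefore choose, separately for each $S$, how to solve them. Call $S$
\emph{early} if $|S|\leq n/2$ and $x_S\leq1/2$, and \emph{late} otherwise. With
$d=1+|\kappa|^2$, define a $3\times3$ matrix $M=M(S,I)$ by
\begin{equation}\label{M}
MW=\begin{cases}
\Big(\dfrac{f_2+\kappa^*f_4}{d},\ \dfrac{\kappa f_2-f_4}{d},\
-\dfrac{f_3+\kappa f_1}{d}\Big)&S\text{ early}\\[3mm]
\Big(f_2-\kappa^*\dfrac{f_1-\kappa^*f_3}{d},\ \dfrac{f_1-\kappa^*f_3}{d},\
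-\dfrac{f_3+\kappa f_1}{d}\Big)&S\neq[n]\text{ late}\\[3mm]
(0,\ 0,\ f_3)&S=[n]
\end{cases}
\end{equation}
Then $V_S=\sum'M(S,I)V_{S\setminus I}^*$ for $S\neq[n]$. For $S=[n]$ the third
component of the same sum is \eqref{top}. The first two lines of \eqref{M} agree
only after the sum over $I$; switching between them is what will make the
estimates of Chapter 2 converge.

Iterating, we get a sum over the ordered partitions $(I_1,\dots,I_\ell)$ of
$[n]$ into nonempty blocks. Set $S_r=I_1\cup\dots\cup I_r$, $M_r=M(S_r,I_r)$ and
\begin{equation}\label{H}
V^{(0)}=V_\emptyset,\qquad V^{(r)}=M_r\big(V^{(r-1)}\big)^*,\qquad
H:=V^{(\ell)}_3
\end{equation}
There are $n!/(n_1!\cdots n_\ell!)$ partitions with block sizes
$\nn=(n_1,\dots,n_\ell)$. Denoting by $\av{\cdot}_\nn$ the uniform average over
them, we finally obtain
\begin{equation}\label{master}
\M_n=(n-1)!\,s\,\re\bigg[e^{-i\psi_2}\sum_\nn\frac{n}{n_1\cdots n_\ell}\,
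\beta_\nn\,\av H_\nn\bigg]
\end{equation}
Here $\beta_\nn=\beta_{n_\ell}\beta^*_{n_{\ell-1}}\beta_{n_{\ell-2}}\cdots$, and
the sum runs over all $\ell\geq1$ and all positive $n_r$ adding up to $n$.
\end{sol}

\section{Special cases: $n=1$, $n=2$ and threshold}\label{special}
\begin{ex}
Evaluate \eqref{master} for $n=1,2$ in the theory of \cite{DDF}. Then evaluate
it for all $n$, $Z$, $\vartheta$ when the scalars are at rest.
\end{ex}
\begin{sol}
For $Z=1-4\lambda\phi$ and $\vartheta=0$ we have $\beta_j=(4\lambda)^j/2$. A
single block always gives $H=e^{i\psi_1}$. Thus
$\M_1=2\lambda m^2\pol_1\cdot\pol_2$ and $\sum_{\rm pol}|\M_1|^2=8\lambda^2m^4$,
as in \cite{DDF}.

For $n=2$, both versions of \eqref{M} give
$H(\{1\},\{2\})=-e^{-i\psi_1}c_1^2/q_{\{1\}}^2$. Let $p_\perp$ and $\varphi$ be
the transverse momentum and azimuth of the first scalar, and $\hat t,\hat u$ the
Mandelstam variables. Then
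\begin{equation}\label{M2}
\M_2=4\lambda^2s\bigg[2\cos(\psi_1-\psi_2)
-p_\perp^2\Big(\frac1{\hat t}+\frac1{\hat u}\Big)
\cos(2\varphi-\psi_1-\psi_2)\bigg]
\end{equation}
For $m=0$ this yields the isotropic result
$\sum_{\rm pol}|\M_2|^2=160\lambda^4s^2$. It differs from Section 2.3 of
\cite{DDF}, where the two Lorentz indices of one vertex are exchanged.

At threshold $x_i=y_i=1/n$ and $c_i=0$. We mark threshold values by a
superscript $0$. From now on we write
\begin{equation}
j_r=n_1+\dots+n_r,\qquad t_r=\frac{j_r}{n},\qquad e_r=\frac{n_r}{n},\qquad
e_*=\min_re_r
\end{equation}
with $t_0=0$. The variables $u_r,v_r$ of the matrix $M_r$ take the values
\begin{equation}\label{uv0}
u_r^0=\frac{e_r}{1-t_{r-1}},\qquad v_r^0=\frac{e_r}{t_r},\qquad
1-v_r^0=\frac{t_{r-1}}{t_r}
\end{equation}
Since $\kappa=\zeta=0$, the second component of $V^{(r)}$ stays zero. Both
versions of \eqref{M} reduce to $MW=(u(1-v)W_3,\,0,\,-vW_1)$. Hence $H^0=0$ for
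even $\ell$, while for $\ell=2k+1$
\begin{equation}\label{H0}
H^0=(-1)^ke^{i\psi_1}\frac{e_1\cdots e_\ell}{(1-t_1)\,t_2\cdots(1-t_{2k-1})\,t_{2k}}
\end{equation}
The threshold amplitude is therefore
$(n-1)!\,s\,\re[\A_ne^{i(\psi_1-\psi_2)}]$, where
\begin{equation}\label{An}
\A_n=\sum_{k\geq0}(-1)^k\sum_{0<j_1<\dots<j_{2k}<n}
\frac{\beta_{j_1}\beta^*_{j_2-j_1}\beta_{j_3-j_2}\cdots\beta_{n-j_{2k}}}
{(n-j_1)\,j_2\cdots(n-j_{2k-1})\,j_{2k}}
\end{equation}
The term $k=0$ is $\beta_n$. The numbers $\A_n$ depend only on the couplings, so
they are defined for $m=0$ as well.
\end{sol}

\chapter{The Limit of Large Multiplicity}

\section{Averages over partitions}\label{average}
\begin{ex}
Fix an integer $N\geq1$ and define
\begin{equation}\label{Omega}
\Omega_\nn=\prod_{r=2}^\ell v_r^0\,(1-v_r^0)^{\min(r-1,\,2N)}
\end{equation}
Prove that
\begin{equation}\label{majorant}
\av{|H|}_\nn\leq21^\ell\,\Theta\,\Omega_\nn^{1/6}
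\end{equation}
where one can take $\Theta=n^{N/3}$ for all momenta, and $\Theta=4^{N/3}$ if
$\delta\leq1/(4N)$.
\end{ex}
\begin{sol}
\textbf{Matrix elements.} By \eqref{scaled}, the moduli of the coefficients of
$(W_1,W_2,W_3)$ are at most
\begin{equation}
\begin{aligned}
f_1&:\ \big(0,\ v,\ \sqrt{uv(1-v)}\big)&\qquad
f_2&:\ \big(0,\ \sqrt{uv},\ u(1-v)\big)\\
f_3&:\ \big(v,\ \sqrt{uv},\ 0\big)&
f_4&:\ \sqrt2\,\big(\sqrt{uv},\ u,\ 0\big)
\end{aligned}
\end{equation}
The bound on $f_4$ is needed only for early sets, where $1-u\geq a\geq1/2$. The
factors $1/d$, $|\kappa|/d$ and $|\kappa|^2/d$ in \eqref{M} do not exceed $1$.
So, entry by entry,
\begin{equation}\label{entries}
|M|\leq3\begin{pmatrix}
\sqrt w&\sqrt w&\sqrt{u(1-v)}\\
\sqrt w&\sqrt w&\sqrt{u(1-v)}\\
\sqrt v&\sqrt v&\sqrt{uv(1-v)}
\end{pmatrix},\qquad
w=\begin{cases}u&S\text{ early}\\v&S\text{ late}\end{cases}
\end{equation}

Expanding the products in \eqref{H}, we write $H$ as a sum over $3^{\ell-1}$
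sequences of indices. The row used in $M_r$ is the column used in $M_{r+1}$, and
the row used in $M_\ell$ is the third. A set containing a late set is late, and
$[n]$ is late. Hence there is a first late set $S_{r_*}$, and all later ones are
late.

Fix a sequence of indices and a number $r_0\in\{1,\dots,\ell\}$. On the event
$r_*=r_0$, the corresponding term of $H$ has modulus at most
$3^\ell\sqrt{\mu_1\cdots\mu_\ell}$. Here each $\mu_r$ is one of
\begin{equation}
u_r,\qquad v_r,\qquad u_r(1-v_r),\qquad u_rv_r(1-v_r)
\end{equation}
and the choice depends only on the indices and on $r_0$. Write
$\mu_1\cdots\mu_\ell=\mathcal U\mathcal V$, where $\mathcal U$ collects the
factors $u_r$ and $\mathcal V$ the others. Both lie in $[0,1]$, so H\"older's
inequality with three equal exponents gives
\begin{equation}\label{holder}
\big\langle\sqrt{\mathcal U\mathcal V}\;\mathbf 1_{r_*=r_0}\big\rangle
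\leq\Big[\av{\mathcal U}\,\av{\mathcal V}\,\Pr(S_{r_0}\text{ is late})\Big]^{1/3}
\end{equation}

\textbf{The three averages.} Given $I_1,\dots,I_{r-1}$, the block $I_r$ is a
uniform subset of size $n_r$ of the remaining scalars. The conditional mean of
$u_r$ is therefore exactly $u_r^0$. Averaging in the order $r=\ell,\dots,1$ we
get $\av{\mathcal U}=\mathcal U^0$.

In the same way, given $I_{r+1},\dots,I_\ell$, the conditional mean of $v_r$ is
$v_r^0$. The functions $v$, $1-v$ and $v(1-v)$ are concave. Averaging in the
order $r=1,\dots,\ell$ we get $\av{\mathcal V}\leq\mathcal V^0$.

For the last factor we claim
\begin{equation}\label{late}
\Pr(S_{r_0}\text{ is late})\leq\Theta^3\,t_{r_0}^N
\end{equation}
For $\Theta^3=n^N$ this is trivial, because $t_{r_0}\geq1/n$. For $\Theta^3=4^N$
it is trivial when $t_{r_0}>1/2$. In the remaining case $S=S_{r_0}$ is late only
if $x_S>1/2$. Consider the sum of $x_{i_1}\cdots x_{i_N}$ over the ordered
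$N$-tuples of distinct elements of $S$. If $x_S>1/2$, this sum is at least
$(1/2-N\delta)^N\geq4^{-N}$. Its mean is at most $t_{r_0}^N$, because a given
tuple lies in $S$ with probability at most $t_{r_0}^N$. Markov's inequality
proves \eqref{late}.

\textbf{The threshold monomial.} We may suppose $t_{r_0-1}\leq1/2$, since
otherwise the event $r_*=r_0$ is empty. Then $u_r^0\leq2e_r$ for $r\leq r_0$.
With $\mu^0_{\ell+1}:=1$, we claim
\begin{equation}\label{pairs}
\mu_r^0\,\mu_{r+1}^0\leq2h_r,\qquad
h_r:=\begin{cases}e_r&r<r_0\\v_r^0&r\geq r_0\end{cases}
\end{equation}
Let $r<r_0$. If $\mu_r$ contains $u_r$, the claim is clear. Otherwise
$\mu_r=v_r$ comes from the third row of \eqref{entries}. Then $\mu_{r+1}$ comes
from the third column, and
\begin{equation}
\mu_r^0\mu_{r+1}^0\leq v_r^0\,u_{r+1}^0(1-v_{r+1}^0)
\leq\frac{e_r}{t_r}\,2e_{r+1}\,\frac{t_r}{t_{r+1}}\leq2e_r
\end{equation}
Let $r\geq r_0$. If $\mu_r$ contains the factor $v_r$, the claim is clear.
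Otherwise $\mu_r=u_r(1-v_r)$ comes from one of the first two rows. Then $r<\ell$
and $\mu_{r+1}=v_{r+1}$, so that
\begin{equation}
\mu_r^0\mu_{r+1}^0\leq\frac{e_r}{1-t_{r-1}}\,\frac{e_{r+1}}{t_{r+1}}
\leq\frac{e_r}{t_r}=v_r^0
\end{equation}
Multiplying the inequalities \eqref{pairs} gives
$(\mathcal U^0\mathcal V^0)^2\leq2^\ell\prod_rh_r$.

It remains to compare with $\Omega_\nn$. By \eqref{uv0}, $v_1^0=1$ and
\begin{equation}\label{tele}
t_r=\prod_{r'>r}(1-v_{r'}^0),\qquad e_r=v_r^0\,t_r
\end{equation}
Thus $t_{r_0}^{2N}\prod_rh_r$ contains each $v_r^0$ once. It contains $1-v_r^0$
with exponent $r-1$ if $r\leq r_0$, and with exponent at least $2N$ if $r>r_0$.
It is therefore at most $\Omega_\nn$, and \eqref{holder} is at most
$2^{\ell/6}\Theta\,\Omega_\nn^{1/6}$. We sum over the indices and over $r_0$.
Since $\ell\,9^\ell2^{\ell/6}\leq21^\ell$, we obtain \eqref{majorant}.
\end{sol}

\section{Independence of the final momenta}\label{main}
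\begin{ex}
Suppose that $|\beta_j|\leq\beta_*g^j$ for all $j$, with $g>0$. Prove that there
are an absolute constant $\eta>0$, and positive constants $K,N$ depending only
on $\beta_*$, with the following properties for all $n$ and all $m\geq0$.
\begin{itemize}
\item One has $|\A_n|\leq Kg^n$ and, for all momenta,
\begin{equation}\label{global}
|\M_n|\leq K\,n^{N/3}\,(n-1)!\,g^ns
\end{equation}
\item Whenever $\delta\leq1/(4N)$,
\begin{equation}\label{theorem}
\boxed{\ \bigg|\frac{\M_n}{(n-1)!\,s}
-\re\Big[\A_ne^{i(\psi_1-\psi_2)}\Big]\bigg|\leq Kg^n\delta^\eta\ }
\end{equation}
\end{itemize}
\end{ex}
\begin{sol}
\textbf{Sum over the block sizes.} We first show that for each $Q\geq1$ there is
an $N$ such that
\begin{equation}\label{summable}
\sup_n\ \sum_\nn\frac{n}{n_1\cdots n_\ell}\,Q^\ell\,\Omega_\nn^{1/12}<\infty
\end{equation}
From \eqref{uv0} we have
\begin{equation}
\frac{n}{n_1\cdots n_\ell}=\prod_{r=2}^\ell\frac1{j_r\,v_r^0\,(1-v_r^0)}
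\end{equation}
At fixed $\ell$ we sum over $j_1$, then over $j_2$, and so on. The sum over
$j_{r-1}$ is the Riemann sum \eqref{riemann}, with $j=j_r$, $\epsilon=1/12$ and
$\nu=\min(r-1,2N)/12$. It never exceeds $24$. If $N\geq6$ and $r>2N$, it does
not exceed the Euler integral $\mathrm B(1/12,N/6)$, which tends to zero as
$N\to\infty$.

Choose $N\geq6$ with $Q\,\mathrm B(1/12,N/6)\leq1/2$. The terms with a given
$\ell$ then add up to at most $(24Q)^\ell$ for $\ell\leq2N$, and to at most
$(24Q)^{2N}2^{2N-\ell}$ for $\ell>2N$. This proves \eqref{summable}.

\textbf{Comparison with threshold.} Define
\begin{equation}
\Delta=\sum_{r=1}^{\ell-1}\Big(|x_{S_r}-t_r|+|y_{S_r}-t_r|+|c_{S_r}|\Big)
\end{equation}
By \eqref{kin}, each of $\sum x_i^2$, $\sum y_i^2$ and $\sum|c_i|^2$ is at most
$\delta$. Each $S_r$ is a uniform subset of size $j_r$, so \eqref{variance}
gives $\av\Delta\leq3\ell\sqrt\delta$.

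Let $M_r^0$ be given by the same line of \eqref{M} as $M_r$, but evaluated at
threshold. An early set has $t_r\leq1/2$, so it is early at threshold too. Hence
the entries of both $M_r$ and $M_r^0$ have modulus at most $3$. By Exercise
\ref{special}, the matrices $M_r^0$ produce $H^0$ whichever lines are used.

Suppose $\Delta\leq e_*/2$, and move the values of $x_{S_r},y_{S_r},c_{S_r}$
along a straight segment to their threshold values. The numbers $1-x_{S_r}$ and
$y_{S_r}$, with $0<r<\ell$, stay in $[e_*/2,1]$. The entries of $M_r$ are fixed
polynomials in the following quantities, taken at $r-1$ and $r$: the square roots
of those numbers, their inverses, the transverse momenta, and $1/d$, where
$d\geq1$. (For $r=1$ the factor $1-v$ vanishes identically, and for $r=\ell$
only $f_3$ occurs.) Their first derivatives are thus bounded by a constant times
a fixed power of $1/e_*$, and
\begin{equation}
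|M_r-M_r^0|\leq K_0\,e_*^{-K_1}\Delta
\end{equation}
with absolute constants $K_0\geq12$, $K_1\geq1$. If $\Delta>e_*/2$ the same
inequality holds, because its left side is at most $6$.

Replacing the matrices in \eqref{H} one at a time, we find
$|H-H^0|\leq\ell\,9^\ell K_0e_*^{-K_1}\Delta$. Moreover $e_*\geq\Omega_\nn$ by
\eqref{tele}. So there is an absolute constant $K_2\geq21$ such that
\begin{equation}\label{near}
|\av H_\nn-H^0|\leq K_2^\ell\,\Omega_\nn^{-K_1}\sqrt\delta
\end{equation}

\textbf{Conclusion.} Take $Q=K_2\max(1,\beta_*)$ and fix $N$ so that
\eqref{summable} holds. Since $|\beta_\nn|\leq\beta_*^\ell g^n$ and
$\Omega_\nn\leq1$, inserting \eqref{majorant} into \eqref{master} proves
\eqref{global}. The same estimate at threshold proves $|\A_n|\leq Kg^n$: there
$\delta=2/n$, so we can always take $\Theta\leq(8N)^{N/3}$.

Now let $\delta\leq1/(4N)$. The threshold point satisfies this condition too,
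because $2/n\leq\delta$. Applying \eqref{majorant} to both points,
\begin{equation}\label{far}
|\av H_\nn-H^0|\leq2\cdot4^{N/3}K_2^\ell\,\Omega_\nn^{1/6}
\end{equation}
Set $\theta=1/(12K_1+2)$, so that $(1-\theta)/6-K_1\theta=1/12$. We multiply
\eqref{near} to the power $\theta$ by \eqref{far} to the power $1-\theta$:
\begin{equation}
|\av H_\nn-H^0|\leq2\cdot4^{N/3}K_2^\ell\,\Omega_\nn^{1/12}\,\delta^{\theta/2}
\end{equation}
Together with \eqref{master} and \eqref{summable}, this proves \eqref{theorem}
with $\eta=\theta/2$.

\textbf{The condition on $\delta$ is needed.} Take the theory of \cite{DDF} with
$m=0$. Let $n-2$ scalars become soft, with the other two away from the beam
axis. We may use the first line of \eqref{M} for all sets with $x_S\leq1/2$, and
\eqref{entries} remains valid. If some block contains only soft scalars, then
$H\to0$, because one of the following cases occurs:
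\begin{itemize}
\item the first $r$ blocks are soft and the next is not, so $u_r\to0$ and
$1-v_{r+1}\to0$;
\item a soft block lies between the hard scalars, so its $u$ and $v$ tend to $0$;
\item the last block is soft, so $v_\ell\to0$.
\end{itemize}
The surviving partitions have one block, or two blocks with a hard scalar in
each. Since $\sum_i\binom{n-2}{i}i!\,(n-2-i)!=(n-1)!$, we get
$\M_n\to(n-1)!\,(4\lambda)^{n-2}\M_2$. By \eqref{M2}, this depends on $\varphi$
at leading order for every $n$.
\end{sol}

\section{The limiting coefficient}\label{threshold}
\begin{ex}
Establish the following limits for $n\to\infty$.
\begin{itemize}
\item Let $\vartheta=0$ and $Z=Z_0(\phi)\prod_\nu(1-g_\nu\phi)^{\alpha_\nu}$,
with finitely many distinct $g_\nu$ of the same modulus $g$, and with $Z_0$
analytic and nonzero for $|\phi|\leq1/g$. Every nonconstant polynomial or
rational $Z$ has this form. Then
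\begin{equation}\label{sine}
\A_n=\frac1\pi\sum_\nu g_\nu^n\sin\frac{\pi\alpha_\nu}{2}+o(g^n)
\end{equation}
\item Let $Z=1-4\lambda\phi$ and $\vartheta=-4\rho\lambda\phi$, with
$\lambda\neq0$. Then
\begin{equation}\label{gamma}
\A_n=\frac{(4\lambda)^n\,n^{i\rho}}{\Gamma\big(\frac{1+i\rho}{2}\big)^2}
\Big[1+O\Big(\frac{\ln n}{n}\Big)\Big],\qquad
|\A_n|\sim\frac{|4\lambda|^n}{\pi}\cosh\frac{\pi\rho}{2}
\end{equation}
\end{itemize}
Check that Exercise \ref{main} applies, with $g=4|\lambda|$ in the second case.
\end{ex}
\begin{sol}
In the first case we rescale $\phi$ so that $g=1$. The $\beta_j$ are real, and
they equal $\frac12\sum_\nu\alpha_\nu g_\nu^j$ up to an exponentially small
error. In particular they are bounded.

Fix $\epsilon>0$. Since $\Omega_\nn^{1/6}\leq e_*^{1/12}\Omega_\nn^{1/12}$,
equations \eqref{majorant} and \eqref{summable} show that the terms of
\eqref{An} with $e_*<\epsilon$ contribute $O(\epsilon^{1/12})$, uniformly in
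$n$. The other terms have $\ell\leq1/\epsilon$. For each $k$ they form a Riemann
sum of the function
\begin{equation}
Y_k=\frac1{(1-t_1)\,t_2\cdots(1-t_{2k-1})\,t_{2k}}
\end{equation}
weighted by the product of the $\beta$'s. The function $Y_k$ is smooth on the
region $e_*\geq\epsilon$.

Expanding the product of the $\beta$'s we find the phases
$g_{\nu_\ell}^n\prod_{r<\ell}(g_{\nu_r}/g_{\nu_{r+1}})^{j_r}$. If
$\nu_r\neq\nu_{r+1}$ for some $r$, summation by parts in $j_r$ shows that the
contribution is $O(1/n)$ at fixed $\epsilon$. If all $\nu_r$ are equal, the
Riemann sum converges to the integral. We then let $\epsilon\to0$.

To compute the full integral we expand each $1/(1-t)$ in a geometric series and
use \eqref{euler}:
\begin{equation}
\int_{0<t_1<\dots<t_{2k}<1}Y_k\,d^{2k}t
=\sum_{0<i_1<\dots<i_k}\frac1{i_1^2\cdots i_k^2}=\frac{\pi^{2k}}{(2k+1)!}
\end{equation}
The sum over $k$ converges absolutely, so
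\begin{equation}
\A_n=\sum_\nu g_\nu^n\sum_{k\geq0}(-1)^k
\Big(\frac{\alpha_\nu}{2}\Big)^{2k+1}\frac{\pi^{2k}}{(2k+1)!}+o(1)
\end{equation}
which is \eqref{sine}.

In the second case $\beta(\phi)=2\lambda(1+i\rho)(1-4\lambda\phi)^{-1-i\rho}$,
so that
\begin{equation}
\beta_j=(4\lambda)^j\,\frac{1+i\rho}{2}\prod_{l=1}^{j-1}\Big(1+\frac{i\rho}{l}\Big)
\end{equation}
The product is bounded, because $\prod_l(1+\rho^2/l^2)$ converges.

Here $\A_n$ can be found exactly. At threshold $\phi=ze^{imt}$ with
$z=\sum_iz_i$, and $A^1+iA^2=X(t)e^{ik_0x^3}$ with $k_0=nm/2$. Equation
\eqref{maxwell} becomes
\begin{equation}
\partial_t(Z\dot X)+k_0^2ZX+k_0\dot\vartheta X=-(J^1+iJ^2)
\end{equation}
We insert $X=e^{i\psi_1}\sum_{j<n}X_jz^je^{i(j-n/2)mt}$ with $X_0=1$, and obtain
\begin{equation}
j(n-j)X_j=4\lambda P_jX_{j-1},\qquad P_j:=j(n+1-j)-\frac n2(1-i\rho)
\end{equation}
Since $z^n=n!\,z_{[n]}$, the last order gives
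$J^1+iJ^2=e^{i\psi_1}n!\,4\lambda m^2P_nX_{n-1}$.

Let $\tau=\frac{1-i\rho}{2}+O(1/n)$ be the small root of
$\tau(n+1-\tau)=\frac n2(1-i\rho)$. Then $P_j=(j-\tau)(n+1-j-\tau)$. Using
$s=n^2m^2$ we arrive at
\begin{equation}
\A_n=(4\lambda)^n\,n\bigg[\frac{\Gamma(n+1-\tau)}{n!\,\Gamma(1-\tau)}\bigg]^2
\end{equation}
and \eqref{gamma} follows from \eqref{stirling}. For $\rho=0$ both methods give
$\A_n\sim(4\lambda)^n/\pi$. Combining \eqref{gamma} with \eqref{theorem} proves
the first formula of the Preface.
\end{sol}

\section{Goldstone bosons: $\omega\omega\to n\phi$}\label{goldstone}
\begin{ex}
Replace the electromagnetic terms in \eqref{L} by
$\frac12Z(\phi)\,\partial_\mu\omega\,\partial^\mu\omega$, where $\omega$ is a
massless scalar, and set $\beta=-Z'/(2Z)$. Prove that the amplitude of
$\omega\omega\to n\phi$ satisfies \eqref{global} and \eqref{theorem}, with
$\psi_1=\psi_2=0$ and the same numbers $\A_n$.
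\end{ex}
\begin{sol}
The diagrams again consist of a single line. The vector
$G_\mu=\sqrt Z\,\partial_\mu\omega$ obeys
\begin{equation}
\partial\wedge G=-\beta\,\partial\phi\wedge G,\qquad
\partial\cdot G=\beta\,\partial\phi\cdot G-\M_n\,z_{[n]}e^{ik_2\cdot x}
\end{equation}
We write its coefficients as $-iG_S$, with $G_S=T_Sk_1+R_Sk_2+G_{S\perp}$ real.
Let $L_S=G_{S\perp}^1+iG_{S\perp}^2$. For $S\neq[n]$ we get
\begin{equation}
q_S\wedge G_S=\SI p_I\wedge G_{S\setminus I},\qquad
q_S\cdot G_S=-\SI p_I\cdot G_{S\setminus I}
\end{equation}
In components, with a prime now denoting the value at $S\setminus I$ without
conjugation, these equations are
\begin{equation}
\begin{split}
bL_S-c_SR_S&=-\SI(y_IL'-c_IR')\\
bT_S-c_S^*L_S&=\SI(x_IR'-c_IL'^*)\\
c_S^*L_S+aR_S&=-\SI(y_IT'-c_IL'^*)\\
c_ST_S+aL_S&=\SI(x_IL'-c_IT')
\end{split}
\end{equation}
The initial data are $T_\emptyset=1$ and $L_\emptyset=R_\emptyset=0$. For
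$S=[n]$ the real part of the third equation fails by the amplitude, so
$\M_n=\re\sum'(y_IT'-c_IL'^*)$.

This system differs from \eqref{four} only by signs and conjugations. After the
same rescaling, the first and third equations have determinant $d$, and so do
the second and fourth. We solve them with the choices made in \eqref{M}. Each
entry of $M$ is now a map $W_j\mapsto\xi W_j+\xi'W_j^*$, to which we assign the
modulus $|\xi|+|\xi'|$. The bound \eqref{entries} and the threshold value
\eqref{H0} are unchanged, and the entries are polynomials in the same
quantities. Exercises \ref{average} and \ref{main} use no other property of $M$,
so the statement follows.

As a check, for $n=2$ and $m=0$ the system gives $\M_2=(\beta_2-\beta_1^2)s$.
This is equation (2.3) of \cite{Delgado}.

We can now compare with \cite{CCLS}. For $m=0$, the part of the amplitude linear
in the field-space curvature $\mathcal K=-(\sqrt Z)''/\sqrt Z$ is
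$s\,\mathcal K^{(n-2)}(0)$. For $Z=(1-g\phi)^\alpha$ the coefficient of
$(n-1)!\,g^ns$ is
\begin{equation}
\frac\alpha2\Big(1-\frac\alpha2\Big)\ \text{ in the linear part},\qquad
\frac1\pi\sin\frac{\pi\alpha}{2}\ \text{ in the full amplitude as }\delta\to0
\end{equation}
The remaining terms are thus of the same order as the linear part. They multiply
it by $4/\pi$ for $\alpha=1$, and cancel it at leading order for $\alpha=4$.
\end{sol}

\chapter{Phase Space and Cross Sections}

\section{The most energetic scalar}\label{phase}
\begin{ex}
Let $m\geq0$ and $\sqrt s>nm$. Choose the final momenta at random with the
normalized measure $d\Phi_n/\Phi_n$, where $\Phi_n$ is the volume of the
$n$-body phase space. Prove that, for $16/n\leq\epsilon\leq1$,
\begin{equation}\label{tail}
\Pr(\delta>\epsilon)\leq\frac{32n}{\epsilon^2}\Big(1-\frac\epsilon4\Big)^{n-3}
\end{equation}
\end{ex}
\begin{sol}
In the recursion \eqref{recursion}, the kernel and the range of integration both
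decrease when $m$ grows, and so does $\Phi_2$. By induction, $\Phi_n(s)$ is a
nonincreasing function of $m$. The ratio $\Phi_n(s)/s^{n-2}$ depends only on
$m^2/s$. Hence it is a nondecreasing function of $s$.

Set $s=1$, so that $m<1/n\leq\epsilon/16$. Let $s'=1+m^2-2E_1$ be the squared
invariant mass of all the scalars except the first. By \eqref{recursion}, its
density is proportional to $\sqrt{\Lambda(s')}\,\Phi_{n-1}(s')$, with
$\Lambda\leq1$. The event $2E_1>\epsilon$ implies $s'<1-3\epsilon/4$. Its weight
is therefore at most $\Phi_{n-1}(1-3\epsilon/4)$, and we may assume that this
number is not zero.

On the interval $1-\epsilon/2\leq s'\leq1-\epsilon/4$ we have
$\sqrt\Lambda\geq(1-m)^2-s'\geq\epsilon/8$. So the total weight is at least
$(\epsilon^2/32)\,\Phi_{n-1}(1-\epsilon/2)$. It follows that
\begin{equation}
\Pr(2E_1>\epsilon)\leq\frac{32}{\epsilon^2}
\bigg(\frac{1-3\epsilon/4}{1-\epsilon/2}\bigg)^{n-3}
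\leq\frac{32}{\epsilon^2}\Big(1-\frac\epsilon4\Big)^{n-3}
\end{equation}
Adding the probabilities for the $n$ scalars gives \eqref{tail}.
\end{sol}

\section{Integrated cross sections: $\gamma\gamma\to n\phi$}\label{cross}
\begin{ex}
Under the hypothesis of Exercise \ref{main}, prove that the unpolarized tree
cross section is
\begin{equation}\label{sigma}
\sigma_n=\frac{(n-1)!}{4n}\,s\,\Phi_n(s)
\Big[|\A_n|^2+O\big(g^{2n}n^{-\eta/2}\big)\Big]
\end{equation}
uniformly for $m\geq0$ and $\sqrt s>nm$. Then, for $m=0$, find the high-energy
behaviour of $\sum_{n\geq2}\sigma_n$ when $Z$ and $\vartheta$ are linear in
$\phi$.
\end{ex}
\begin{sol}
Including the flux and the factor for identical particles, we have
\begin{equation}
\sigma_n=\frac1{2s}\,\frac1{n!}\int d\Phi_n\ \frac14
\sum_{\psi_1,\psi_2\in\{0,\pi/2\}}|\M_n|^2
\end{equation}
For large $n$ we split the integral at $\delta=n^{-1/2}$.

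By \eqref{tail}, the region $\delta>n^{-1/2}$ fills at most a fraction
$32n^2e^{-(n-3)/(4\sqrt n)}$ of the phase space. This decreases faster than any
power of $n$, so by \eqref{global} the region contributes only to the error
term. In the rest of the phase space we use \eqref{theorem}. The average of
$(\re[\A_ne^{i(\psi_1-\psi_2)}])^2$ over the four polarizations is $|\A_n|^2/2$,
and \eqref{sigma} follows.

For $Z=1-4\lambda\phi$ and $\vartheta=-4\rho\lambda\phi$, equation \eqref{gamma}
now gives
\begin{equation}
\sigma_n=\frac{(n-1)!\,(4\lambda)^{2n}}{4\pi^2n}\,s\,\Phi_n(s)\,
\cosh^2\frac{\pi\rho}{2}\,\Big[1+O(n^{-\eta/2})\Big]
\end{equation}
This holds uniformly, from threshold to the ultra-relativistic regime.

For $m=0$ we insert \eqref{massless}. With $\xi=\lambda^2s/\pi^2$,
\begin{equation}
\sigma_n=\frac{8\pi}{s}\,\frac{(n-1)\,\xi^n}{n!}\,
\cosh^2\frac{\pi\rho}{2}\,\Big[1+O(n^{-\eta/2})\Big]
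\end{equation}
The last bracket does not depend on $s$, by homogeneity, and it is finite for
each $n$, by \eqref{global}. Moreover
$\sum_{n\geq2}(n-1)\xi^n/n!=(\xi-1)e^\xi+1$, and any finite number of terms is
negligible in this sum as $\xi\to\infty$. Therefore
\begin{equation}
\boxed{\ \sum_{n\geq2}\sigma_n\sim\frac{8\lambda^2}{\pi}\,
\cosh^2\frac{\pi\rho}{2}\ \exp\frac{\lambda^2s}{\pi^2}\ }
\end{equation}
For $\rho=0$ this is the second formula of the Preface.

The pseudoscalar coupling changes the prefactor but not the exponent. If it is
the only coupling, so that $Z=1$ and $\vartheta$ is linear, then $\beta(\phi)$
is an entire function. The bound \eqref{global} then applies for every $g>0$,
and $\sum_{n\geq2}\sigma_n=O(e^{\epsilon s})$ for every $\epsilon>0$. Of the two
couplings of dimension five, only the scalar one makes the tree cross section
grow exponentially in $s$.
\end{sol}

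\appendix
\chapter{Useful formulae}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent\textsc{Pauli matrices}
\begin{equation}\label{pauli}
(\sg\cdot\mathbf a)(\sg\cdot\mathbf b)
=\mathbf a\cdot\mathbf b+i\sg\cdot(\mathbf a\times\mathbf b)
\end{equation}

\noindent\textsc{Sampling without replacement.}
If $S$ is a uniform subset of $[n]$ of size $j$, and the complex numbers $\xi_i$
have mean $\bar\xi$, then
\begin{equation}\label{variance}
\big\langle|\xi_S-j\bar\xi|^2\big\rangle
=\frac{j(n-j)}{n(n-1)}\sum_i|\xi_i-\bar\xi|^2\leq\sum_i|\xi_i|^2
\end{equation}

\noindent\textsc{A Riemann sum.}
For $0<\epsilon<1$,
\begin{equation}\label{riemann}
\frac1j\sum_{i=1}^{j-1}\Big(\frac ij\Big)^{\epsilon-1}\Big(1-\frac ij\Big)^{\nu-1}
\leq\begin{cases}2/\epsilon&\nu\geq\epsilon\\
\mathrm B(\epsilon,\nu)&\nu\geq1\end{cases}
\end{equation}
For the second bound, the summand is decreasing, so the sum is below the
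integral $\mathrm B(\epsilon,\nu)=\int_0^1v^{\epsilon-1}(1-v)^{\nu-1}dv$. For the
first, use $[v(1-v)]^{\epsilon-1}\leq v^{\epsilon-1}+(1-v)^{\epsilon-1}$ and
treat each of the two terms in the same way.

\medskip
\noindent\textsc{Euler's product and the Gamma function}
\begin{equation}\label{euler}
\prod_{j\geq1}\Big(1-\frac{z^2}{j^2}\Big)=\frac{\sin\pi z}{\pi z}
=\sum_{k\geq0}\frac{(-1)^k\pi^{2k}z^{2k}}{(2k+1)!}
\end{equation}
For bounded $\tau$ and real $y$,
\begin{equation}\label{stirling}
\frac{\Gamma(n+1-\tau)}{n!}=n^{-\tau}\big[1+O(1/n)\big],\qquad
\big|\Gamma(\tfrac12+iy)\big|^2=\frac{\pi}{\cosh\pi y}
\end{equation}

\noindent\textsc{Phase space}
\begin{equation}
d\Phi_n=(2\pi)^4\delta^{(4)}\Big(k_1+k_2-\sum_ip_i\Big)
\prod_i\frac{d^3p_i}{(2\pi)^32E_i},\qquad
\Phi_2=\frac{\sqrt{1-4m^2/s}}{8\pi}
\end{equation}
With $\Phi_n=0$ below threshold, for $n\geq3$ we have
\begin{equation}\label{recursion}
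\begin{split}
\Phi_n(s)&=\frac1{16\pi^2s}\int_0^{(\sqrt s-m)^2}ds'\,
\sqrt{\Lambda(s')}\;\Phi_{n-1}(s')\\
\Lambda(s')&=\big[(\sqrt s-m)^2-s'\big]\big[(\sqrt s+m)^2-s'\big]
\end{split}
\end{equation}
For $m=0$,
\begin{equation}\label{massless}
\Phi_n(s)=\frac{s^{n-2}}{2\,(4\pi)^{2n-3}\,(n-1)!\,(n-2)!}
\end{equation}

\end{document}
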